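\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\Aff{{\mathbb A}}
\def\Fq{{\mathbb F}_q}
\def\a{{\alpha}}
\def\b{{\beta}}
\def\g{{\gamma}}
\def\la{{\lambda}}
\def\e{{\varepsilon}}
\newcommand{\pair}[2]{\langle #1, #2^{\vee}\rangle}
\newcommand{\pr}{\mathrm{pr}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Schubert Codes in Arbitrary Flag Varieties]{Schubert Codes and Rational Points in Arbitrary Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Flag variety, Schubert variety, linear codes, minimum distance, rational points}

\begin{abstract}
We study the codes defined by Schubert varieties in the flag varieties $G/P$ of an arbitrary split semisimple group over $\Fq$, embedded by an arbitrary ample line bundle. For such a variety of dimension $\delta$ we read off positive integers $m_1,\dots,m_r$ from the root system. We prove that the minimum distance lies between $q^{\delta-r}\prod(q+1-m_i-\e)$ and $q^{\delta-r}\prod(q+1-m_i)$, where $\e=14(1+\max m_i)/(q-1)$, whenever all these factors are positive. Thus, up to an error which is independent of the group and of the dimension, one formula covers Serre's inequality, the minimum distance of the classical Schubert codes, and the general case. We also prove that a $k$-dimensional subvariety of $G/P$ whose class is a sum of $a$ Schubert classes has at most $a(q^k+cq^{k-1})$ rational points, where $c$ depends only on the root system. The leading term is optimal.
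\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix a prime power $q$. By a {\em code} of length $n$ we mean a linear subspace $C$ of $\Fq^n$. The {\em weight} of a codeword is the number of its nonzero coordinates, and the {\em minimum distance} $d(C)$ is the least weight of a nonzero codeword. A projective variety $X$ over $\Fq$, together with an embedding, gives a code when linear forms are evaluated at the points of $X(\Fq)$ (cf. \cite{TV}). To find its minimum distance, one has to find the largest number of rational points on a hyperplane section of $X$.

Two cases are fundamental. If $X=\PP^{\delta}$ is embedded by the forms of degree $m\le q$, then Serre \cite{Se}, answering a question of Tsfasman, and S{\o}rensen \cite{So} showed that
\begin{equation}
\label{Serre}
d=q^{\delta-1}(q+1-m).
\end{equation}
If $X$ is a Schubert variety of dimension $\delta$ in a Grassmannian, with the Pl\"ucker embedding, then
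\begin{equation}
\label{MDC}
d=q^{\delta}.
\end{equation}
For the Grassmannian itself, \eqref{MDC} is due to Nogin \cite{N}. It was conjectured for all Schubert varieties in \cite{GL}, proved for Schubert divisors by Ghorpade and Tsfasman \cite{GT}, and proved in full by Xiang \cite{X}. The codewords of minimum weight have now been classified as well; see \cite{GS, DDJ, KS}.

Projective spaces and Grassmannians are the simplest flag varieties $G/P$. The problem of understanding the codes of Schubert varieties in a general $G/P$ is raised in \cite{GL} and again in \cite{GT}. The published results that we know of treat particular families. Rodier \cite{R} found that for the variety of incident point--hyperplane pairs in $\PP^n$, which has dimension $2n-1$,
\begin{equation}
\label{Rodier}
d=q^{2n-1}-q^{n-1}.
\end{equation}
Other flag varieties of type $A$ were considered by Hana \cite{Ha}, some symplectic Grassmannians by Cardinali and Giuzzi \cite{CG}, and the higher embeddings of Grassmannians by Can, Joshua and Ravindra \cite{CJR}; see also the survey \cite{Li}. Formula \eqref{Rodier} shows that \eqref{MDC} does not carry over as it stands.

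In this paper we treat all groups, all Schubert varieties and all ample line bundles together. Let $X_w\subseteq G/P$ be a Schubert variety of dimension $\delta>0$, embedded by means of a dominant weight $\la$. Let $-m_1,\dots,-m_r$ be the negative coordinates of $w\la$ in the basis of fundamental weights, and let $M=\max m_i$. Our main result, Theorem \ref{main}, says that
\begin{equation}
\label{intro:main}
q^{\delta-r}\prod_{i=1}^r(q+1-m_i-\e)\ \le\ d\ \le\ q^{\delta-r}\prod_{i=1}^r(q+1-m_i),
\qquad \e=14\,\frac{M+1}{q-1},
\end{equation}
provided that $M+\e<q+1$. This proviso holds whenever $M\le q-13$, and it forces $\e\le 14$. The right-hand side is \eqref{Serre} for projective spaces, where $r=1$ and $m_1=m$, and it is \eqref{MDC} for the classical Schubert codes, where every $m_i$ is $1$. Neither the rank of $G$ nor the dimension $\delta$ enters into $\e$. Moreover, the $m_i$ may be proportional to $q$, as they must be if the rate is to stay away from zero as $q$ grows. We do not obtain the exact value of $d$ in general, and by \eqref{Rodier} some error term is unavoidable.

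The upper bound in \eqref{intro:main} is proved in Section \ref{sec:upper}. In Section \ref{sec:flag} we bound the number of zeros of a section on a flag variety, and in Section \ref{sec:main} we reduce the case of a Schubert variety to that of a suitable flag variety. Two earlier methods lie behind Section \ref{sec:flag}: covering the rational points by curves, as in Hansen \cite{Hn}, and using eigenvalues of graphs, as in the theory of expander codes \cite{SS}. For $SL_3$, closely related codes occur as the local codes of Dinur, Liu and Zhang \cite{DLZ}. There the eigenvalue method alone would give an error of order $\sqrt q$ in place of $\e$. We obtain a bounded error by keeping track of average orders of vanishing, in the spirit of the Schwartz--Zippel lemma with multiplicities \cite{DKSS}.

In Section \ref{sec:points}, which is independent of Sections \ref{sec:flag} and \ref{sec:main}, we pass from divisors to subvarieties $Z\subseteq G/P$ of any dimension $k$. The standard estimate is Lachaud's inequality (cf. \cite{GL2})
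\begin{equation}
\label{Lachaud}
|Z(\Fq)|\le (\deg Z)(q^k+q^{k-1}+\dots+1),
\end{equation}
whose lower order terms were improved by Couvreur \cite{Co}. If the class of $Z$ is $\sum a_w[X_w]$, then $\deg Z=\sum a_w\deg X_w$. In a Grassmannian, $\deg X_w$ is the number of standard tableaux of a shape with $k$ boxes, and so it can be very large. We show in Theorem \ref{points} that these degrees can be removed from the leading term:
$$
|Z(\Fq)|\le \Big(\sum_w a_w\Big)(q^k+c\,q^{k-1}),
$$
where $c$ depends only on the root system. For Grassmannians the lower order terms are given explicitly by Littlewood--Richardson numbers, and for projective spaces we recover \eqref{Lachaud}.

One question is left open by this last result. For a subvariety of a Grassmannian, is it always true that $|Z(\Fq)|\le\sum a_w|X_w(\Fq)|$? The lengths of Schubert codes computed in \cite{GT} would then be the best possible coefficients. The corresponding statement for arbitrary $G/P$ is false, as one sees from a hyperbolic section of the three-dimensional quadric.

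\section{Codewords of Small Weight}
\label{sec:upper}

Let $G$ be a split, simply connected, semisimple group over $\Fq$, with Borel subgroup $B=TU$ and Weyl group $W$. Let $\a_i$, $\omega_i$ and $s_i$, for $i\in I$, be the simple roots, fundamental weights and simple reflections. Put $\rho=\sum\omega_i$, and let $w_0$ be the longest element of $W$. We use the same letter for an element of $W$ and for a representative in $G(\Fq)$. The root subgroups of $\a_i$ and $-\a_i$ are written $x_i(t)$ and $y_i(t)$. For $J\subseteq I$, let $G_J$ be the group generated by these subgroups for $i\in J$; it is again semisimple and simply connected. Let $P_J=G_JB$ be the corresponding parabolic subgroup. We write $G_i$ and $P_i$ when $J=\{i\}$, and $R_i$ for the unipotent radical of $P_i$.

Let $\la=\sum\la_i\omega_i$ be a dominant weight, and let $V$ be the Weyl module with highest weight vector $v_\la$. The space of sections of the associated line bundle on $G/B$ is
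$$
H(\la)=\{f\in\Fq[G] : f(gb)=\la(b)f(g)\ \text{ for } b\in B\},
$$
and its elements are the functions $f(g)=\xi(gv_\la)$ with $\xi\in V^*$ (cf. \cite[II.2]{J}). The {\em parabolic subgroup of $\la$} is $P=P_J$, where $J=\{i:\la_i=0\}$. The line bundle descends to an ample line bundle on $G/P$, and all ample line bundles on the varieties $G/P$ arise in this way.

Let $W^P$ be the set of shortest coset representatives for $P$, and fix $w\in W^P$ of length $\delta>0$. The Schubert variety $X_w$ is the closure of the cell $X_w^\circ=UwP/P\cong\Aff^{\delta}$. The {\em Schubert code} $C_w(\la)$ is obtained by evaluating $H(\la)$ at representatives in $G(\Fq)$ of the points of $X_w(\Fq)$. Put
$$
m_i=\max\{0,-\pair{w\la}{\a_i}\},\qquad D=\{i\in I: m_i>0\},\qquad r=|D|,\qquad M=\max_i m_i.
$$
Thus $i\in D$ exactly when $s_iw<w$. In that case $X_{s_iw}$ is a divisor in $X_w$, and $X_w$ is stable under $P_i$.

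\begin{theorem}
\label{upper}
For all $q$, $\la$ and $w$, we have
$$
d(C_w(\la))\le q^{\delta-r}\prod_{i\in D}\max\{1,\,q+1-m_i\}.
$$
\end{theorem}

\begin{proof}
We use three standard facts. The variety $X_w$ is normal, and every section of our line bundle on $X_w$ extends to $G/P$ (cf. \cite[\S 3.1, \S 3.2]{BK}). Further, let $p_w\in H(\la)$ be the coordinate along the weight vector $wv_\la$. By Chevalley's formula, its divisor on $X_w$ has support $X_w\setminus X_w^\circ$, and it contains $X_{s_iw}$ with multiplicity $m_i$ for $i\in D$.

For $u\in U$, define $t_i(u)$ by $u\in x_i(t_i(u))R_i$. The functions $uwP\mapsto t_i(u)$, for $i\in D$, are $r$ of the $\delta$ root coordinates on $X_w^\circ$. For such an $i$, consider the proper birational map $P_i\times^BX_{s_iw}\to X_w$. On its source, $t_i$ is the pull-back of an affine coordinate on $P_i/B\cong\PP^1$, and the fibre over $\infty$ is $X_{s_iw}$. Since $X_w$ is normal, the polar divisor of $t_i$ on $X_w$ is $X_{s_iw}$.

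Choose sets $A_i\subset\Fq$ with $|A_i|=\min\{m_i,q\}-1$. Then
$$
p_w\prod_{i\in D}\ \prod_{a\in A_i}(t_i-a)
$$
has a zero along every component of $X_w\setminus X_w^\circ$. Hence it is a regular section on $X_w$, and it defines a codeword. This codeword is nonzero exactly at the points of $X_w^\circ(\Fq)$ where $t_i\notin A_i$ for all $i\in D$.
\end{proof}

\section{Zeros of Sections on Flag Varieties}
\label{sec:flag}

We keep the notation $\la$, $V$ and $H(\la)$, and look for a lower bound on the proportion of $G(\Fq)$ on which an element of $H(\la)$ is nonzero. The first lemma says that this proportion is positive.

\begin{lemma}
\label{Steinberg}
If $\la_i\le q-1$ for all $i$, then no nonzero $f\in H(\la)$ vanishes on all of $G(\Fq)$.
\end{lemma}

\begin{proof}
After multiplying $f$ by a nonzero element of $H((q-1)\rho-\la)$, we may assume that $\la=(q-1)\rho$. Then $H(\la)$ is the Steinberg module, which is simple for $G$ by \cite[II.3.18]{J} and remains simple for $G(\Fq)$ by \cite{St}. The functions vanishing on $G(\Fq)$ form a $G(\Fq)$-submodule. It is proper, since some element of $H(\la)$ is nonzero at $1$. Hence it is zero.
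\end{proof}

In what follows, $\b=\sum\b_i\a_i$ and $\g=\sum\g_i\a_i$ have nonnegative integer coefficients, and $V_\b$ denotes the weight space of $V$ of weight $\la-\b$. For each $i$, fix a set $E_i\subset G_i(\Fq)$ of representatives for the $q+1$ rational points of $P_i/B$.

\begin{lemma}
\label{line}
Suppose that $\b_i=0$, and let $\eta\in V^*$ satisfy $\eta(V_\b)\ne0$. Then there are integers $k(h)\ge0$, for $h\in E_i$, such that
$$
\eta\big(hV_{\b+k(h)\a_i}\big)\ne0\qquad\text{and}\qquad\sum_{h\in E_i}k(h)\le\pair{\la-\b}{\a_i}.
$$
\end{lemma}

\begin{proof}
Choose $v\in V_\b$ with $\eta(v)\ne0$. Since $\b_i=0$, the vector $v$ is fixed by $x_i(t)$. So the function $h\mapsto\eta(hv)$ on $G_i\cong SL_2$ is a nonzero section of the line bundle of degree $\pair{\la-\b}{\a_i}$ on $\PP^1$. Let $k(h)$ be its order of vanishing at the point represented by $h$. These orders add up to at most the degree. Now $y_i(t)v=\sum_kt^kv_k$ with $v_k\in V_{\b+k\a_i}$, and $t\mapsto hy_i(t)$ gives a local coordinate at that point. Hence $\eta(hv_{k(h)})\ne0$.
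\end{proof}

The degree in Lemma \ref{line} involves the coefficients of $\b$ at the neighbours of $i$. We shall estimate these by working inwards from the ends of the Dynkin diagram. In each connected component choose a node, called its {\em top}, as follows: either end in type $A$, the branch node in types $D$ and $E$, and the long end of the multiple edge in the other types. The top of a component which is not of type $A$ is called {\em special}. Think of each component as hanging from its top. Let $I_i$ consist of $i$ and all the nodes below it, and write $t\prec i$ if $t$ is immediately below $i$. Inspection of the diagrams shows the following.
\begin{itemize}
\item There are at most three nodes $t\prec i$, and $\pair{\a_t}{\a_i}=-1$ for each of them.
\item If $i$ is not special, then $I_i$ is of type $A$ and has $i$ as an end.
\end{itemize}
Define numbers $\kappa_i$ recursively by
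\begin{equation}
\label{kappa}
\kappa_i=\frac1q\Big(\la_i+\sum_{t\prec i}\kappa_t\Big),\qquad\text{so that}\qquad
\kappa_i=\sum_{t\in I_i}\la_t\,q^{-1-\mathrm{dist}(i,t)}.
\end{equation}

Call a pair $(\b,\eta)$ {\em admissible for $i$} if $\eta(V_\b)\ne0$, and $\b_t=0$ whenever $t\in I_i$ or $i\prec t$. For such a pair and for $g\in G_{I_i}(\Fq)$, put
$$
o(g)=\min\{\g_i : \g\text{ is supported on }I_i\text{ and }\eta(gV_{\b+\g})\ne0\}.
$$
The sum of the spaces $V_{\b+\g}$ with $\g$ supported on $I_i$ is stable under $G_{I_i}$, so $o(g)$ is finite. The partial sums given by an upper bound on $\g_i$ are stable under the maximal standard parabolic subgroup $Q$ of $G_{I_i}$ which omits the node $i$. Hence $o(g)$ depends only on the coset $gQ$. Also, $o(1)=0$.

\begin{lemma}
\label{average}
Let $(\b,\eta)$ be admissible for $i$.
\begin{enumerate}
\item[(a)] The mean value of $\sum_{h\in E_i}o(gh)$, as $g$ runs over $G_{I_i\setminus\{i\}}(\Fq)$, is at most $q\kappa_i$.
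\item[(b)] If $i$ is not special, then the mean value of $o$ on $G_{I_i}(\Fq)$ is at most $\kappa_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|I_i|$. Let $t_1,\dots,t_a$ be the nodes immediately below $i$, where $a=0$ is allowed. None of them is special. A uniformly random $g\in G_{I_i\setminus\{i\}}(\Fq)$ is a product $g_1\cdots g_a$ of independent, uniformly random elements of the groups belonging to $I_{t_1},\dots,I_{t_a}$.

The pair $(\b,\eta)$ is admissible for $t_1$. So by (b), we can choose $\g'$, supported on $I_{t_1}$ and depending on $g_1$, such that $\eta(g_1V_{\b+\g'})\ne0$ and the mean of $\g'_{t_1}$ is at most $\kappa_{t_1}$. For each $g_1$, the pair $(\b+\g',\eta\circ g_1)$ is admissible for $t_2$, and we can repeat the argument. After $a$ steps we have an element $\g$, supported on $I_i\setminus\{i\}$ and depending on $g$, such that $\eta(gV_{\b+\g})\ne0$ and the mean of $\g_t$ is at most $\kappa_t$ for each $t\prec i$. Admissibility gives $\b_i=0$ and $\pair{\b}{\a_i}=0$. Thus Lemma \ref{line}, applied to $\b+\g$ and $\eta\circ g$, yields
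$$
\sum_{h\in E_i}o(gh)\le\pair{\la-\b-\g}{\a_i}=\la_i+\sum_{t\prec i}\g_t.
$$
Taking means, we obtain (a).

If $i$ is not special, then $G_{I_i}/Q=\PP^n$ with $n=|I_i|$. As $g$ varies in (a), the set $\{ghQ:h\in E_i\}$ runs, with equal frequency, over the rational lines through the base point. There are $N=(q^n-1)/(q-1)$ such lines, and they cover the $qN+1$ points of $\PP^n(\Fq)$. So the sum of $o$ over these points is at most $Nq\kappa_i$, which proves (b).
\end{proof}

At a special node, the lines through one point no longer cover the variety, and we need an eigenvalue estimate instead. Give the space of real functions on $G(\Fq)/B(\Fq)$ the inner product $(\varphi,\psi)$ equal to the mean of $\varphi\psi$. An {\em $i$-panel} is a set of the form $\{ghB:h\in E_i\}$. Averaging over $i$-panels is an orthogonal projection; let $\Pi_i$ be the complementary projection. The next lemma is an instance of the estimates of Kassabov \cite{K} for arrangements of subspaces, which refine those of Dymara and Januszkiewicz \cite{DJ}. We include a short proof.

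\begin{lemma}
\label{variance}
If $\Pi_i\varphi=0$ for all $i\ne j$, then the variance of $\varphi$ is at most
$$
\Big(\frac{q+1}{q-1}\Big)^2\,\Vert\Pi_j\varphi\Vert^2.
$$
\end{lemma}

\begin{proof}
Let $N$ be the symmetric matrix with zero diagonal and with entries $N_{ik}=(\pair{\a_i}{\a_k}\pair{\a_k}{\a_i})^{1/2}$ for $i\ne k$. Put $z=\sqrt q/(q+1)$. For $i\ne k$, the points of $G(\Fq)/B(\Fq)$ in one coset of $P_{\{i,k\}}(\Fq)$ are the flags of a generalized polygon of order $(q,q)$, whose points and lines are the $i$-panels and $k$-panels. Its incidence graph has largest eigenvalue $q+1$ and second largest eigenvalue $N_{ik}\sqrt q$ (cf. \cite{FH}). As for any two orthogonal projections, our space is an orthogonal sum of common eigenlines of $\Pi_i$ and $\Pi_k$, and of planes on which they project onto two distinct lines. By the statement about eigenvalues, the cosine of the angle between two such lines is at most $zN_{ik}$. The Cauchy--Schwarz inequality now gives, for every $\psi$,
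\begin{equation}
\label{angle}
(\Pi_i\psi,\Pi_k\psi)\ge-zN_{ik}\Vert\Pi_i\psi\Vert\,\Vert\Pi_k\psi\Vert.
\end{equation}

We may assume that $\varphi$ has mean zero. The groups $P_i(\Fq)$ generate $G(\Fq)$, so the kernel of $\sum\Pi_i$ consists of the constants. Hence $\varphi=\sum_k\Pi_k\psi$ for some $\psi$. Put $a_i=\Vert\Pi_i\psi\Vert$ and $b_i=\Vert\Pi_i\varphi\Vert$. By \eqref{angle},
$$
a_ib_i\ge(\varphi,\Pi_i\psi)\ge a_i\Big(a_i-z\sum_kN_{ik}a_k\Big),
$$
and so $a\le b+zNa$ coordinatewise. The matrix $N$ is nonnegative and $2-N$ is positive definite, so the spectral radius of $N$ is less than $2$. Since $2z<1$, iteration gives $a\le\sum_{n\ge0}z^nN^nb$. The Dynkin diagram has no cycles, so $(N^n)_{jj}=0$ for odd $n$. As $b_i=0$ for $i\ne j$, we obtain
$$
a_j\le\frac{b_j}{1-4z^2}=\Big(\frac{q+1}{q-1}\Big)^2b_j.
$$
Finally, $\Vert\varphi\Vert^2=\sum_k(\Pi_k\varphi,\Pi_k\psi)\le a_jb_j$.
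\end{proof}

\begin{theorem}
\label{flag}
Let $c_i=q(q+1)/(q-1)^2$ if $i$ is special, and $c_i=1$ otherwise. Suppose that $\la_i\le q-1$ and $c_i\kappa_i<1$ for all $i\in I$. Then for every nonzero $f\in H(\la)$,
$$
\frac{|\{g\in G(\Fq):f(g)\ne0\}|}{|G(\Fq)|}\ \ge\ \prod_{i\in I}(1-c_i\kappa_i).
$$
\end{theorem}

\begin{proof}
We use induction on $|I|$, the case $I=\emptyset$ being trivial. Let $j$ be the top of a component and let $J=I\setminus\{j\}$. Let $S$ be the set of cosets in $G(\Fq)/P_J(\Fq)$ on which $f$ takes a nonzero value, and let $\pi$ be the proportion of all cosets that lie in $S$. By Lemma \ref{Steinberg}, $\pi>0$.

For a coset in $S$, represented by $g$, the function $h\mapsto f(gh)$ is a nonzero section for the group $G_J$, with weight $(\la_i)_{i\in J}$. Take the nodes $t\prec j$ as the tops of the new components of $J$. Then the numbers $c_i$ and $\kappa_i$, for $i\in J$, are unchanged. By induction, $f$ is nonzero on a proportion at least $\prod_{i\in J}(1-c_i\kappa_i)$ of this coset. So it suffices to prove that
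\begin{equation}
\label{step}
1-\pi\le c_j\kappa_j.
\end{equation}

Write $f(g)=\xi(gv_\la)$, and take any $g_0\in G(\Fq)$ with $f(g_0)\ne0$. The pair $(0,\xi\circ g_0)$ is admissible for $j$; let $o$ be the corresponding function on $G_{I_j}(\Fq)$. We claim that
\begin{equation}
\label{outside}
g_0gP_J\notin S\quad\Longrightarrow\quad o(g)\ge1.
\end{equation}
Indeed, if $o(g)=0$, then $\xi(g_0gV_\g)\ne0$ for some $\g$ supported on $J$. Since $V$ is a highest weight module, $V_\g$ lies in the $G_J$-submodule generated by $v_\la$. So $h\mapsto f(g_0gh)$ is a nonzero function on the algebraic group $G_J$. By Lemma \ref{Steinberg} for $G_J$, it is nonzero at a rational point, which proves the claim.

The group $G_{I_j}$ is a simple factor of $G$, and the other factors act trivially on $G/P_J$. If $j$ is not special, \eqref{step} follows at once from \eqref{outside} and Lemma \ref{average}(b).

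Suppose that $j$ is special. Let $\varphi$ be the characteristic function of the inverse image $\tilde S$ of $S$ in $G(\Fq)/B(\Fq)$. Its variance is $\pi(1-\pi)$, and $\Pi_i\varphi=0$ for $i\ne j$. For $x\in\tilde S$, let $n(x)$ be the number of points of the $j$-panel through $x$ that lie outside $\tilde S$. Then $\Vert\Pi_j\varphi\Vert^2=(\varphi,\Pi_j\varphi)$ is $\pi/(q+1)$ times the mean of $n(x)$ over $\tilde S$. In each coset belonging to $S$ we can choose an element $g_0$ as above. By \eqref{outside} and Lemma \ref{average}(a), the mean of $n(x)$ over that coset is at most $q\kappa_j$. Hence Lemma \ref{variance} gives
$$
\pi(1-\pi)\le\Big(\frac{q+1}{q-1}\Big)^2\frac{\pi q\kappa_j}{q+1}=\pi c_j\kappa_j.
$$
Dividing by $\pi$, we obtain \eqref{step}.
\end{proof}

\begin{remark}
\label{Nogin}
In type $A$ there are no special nodes, and the bound is positive whenever all $\la_i\le q-1$, even for $q=2$. For $G=SL_m$ with top node $1$, one may keep the ratio $N/(qN+1)$ in the proof of Lemma \ref{average}(b) instead of replacing it by $1/q$. Then $\kappa_i$ is replaced by $\sum_{t\ge i}\la_t(q^{m-t}-1)/(q^{m-i+1}-1)$. For $\la=\omega_\ell$ the product becomes $q^{\ell(m-\ell)}$ divided by the number of points of the Grassmannian, which is Nogin's theorem.
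\end{remark}

\section{Minimum Distance of Schubert Codes}
\label{sec:main}

We return to the Schubert variety $X_w$ and to the notation $\delta$, $m_i$, $D$, $r$, $M$ of Section \ref{sec:upper}. The argument above used homogeneity, and $X_w$ is in general singular. We get round this by transferring sections from $X_w$ to a flag variety, which is usually different from $G/P$.

\begin{lemma}
\label{orbit}
The orbit of the point $wP$ under $P_D(\Fq)$ is contained in $X_w(\Fq)$ and has at least $q^{\delta}(1+1/q)^r$ elements.
\end{lemma}

\begin{proof}
The inclusion holds because $P_D$ stabilizes $X_w$. For a subset $E\subseteq D$, apply the reflections $s_i$, $i\in E$, to $w\la$ one after another in a fixed order, and call the result $w_E\la$. When $s_i$ is about to be applied, the current weight is $w\la$ plus a nonnegative combination of other simple roots. So its pairing with $\a_i^\vee$ is at most $-m_i<0$. Therefore each step lowers the length by one and adds a positive multiple of $\a_i$. It follows that the elements $w_E\in W^P$ are distinct and have length $\delta-|E|$. The orbit contains the rational points of all the corresponding cells, and these number $\sum_Eq^{\delta-|E|}$.
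\end{proof}

\begin{proposition}
\label{transfer}
Let $n_i=m_i+1$ for $i\in D$ and $n_i=0$ otherwise, and let $\nu=-w_0(\sum n_i\omega_i)$. Suppose that every nonzero element of $H(\nu)$ is nonzero on a proportion at least $\Delta$ of $G(\Fq)$. If $f\in H(\la)$ does not vanish identically on $X_w$, then $f$ is nonzero on at least
$$
q^{\delta}(1+1/q)^{2r}\Delta
$$
points of $X_w(\Fq)$.
\end{proposition}

\begin{proof}
The function $F(u)=f(uw)=\xi(uwv_\la)$ on $U$ is nonzero. Since $w\la$ is an extremal weight, $w\la+k\a_i$ is not a weight of $V$ for $k>m_i$. Hence
\begin{equation}
\label{degree}
\deg_tF(ux_i(t))\le m_i\qquad\text{for all } u\in U \text{ and } i\in I.
\end{equation}
Define $f'$ on the open set $Uw_0B$ by $f'(uw_0b)=\nu(b)F(u)$. We claim that $f'$ extends to an element of $H(\nu)$.

The open set $P_iw_0B/B$ is the union of the cells of $w_0$ and $s_iw_0$. It is the product of $R_i$ with the projective line $G_iw_0B/B$, and the line bundle of $\nu$ has degree $n_i$ on this line. In the trivialization given by $t\mapsto x_i(t)w_0$, the sections on the line are the polynomials of degree at most $n_i$, and those of smaller degree vanish at infinity. Thus \eqref{degree} shows that $f'$ is regular along the cell of $s_iw_0$ for every $i$, and vanishes on it if $i\in D$. All the other cells have codimension at least two in the smooth variety $G/B$. This proves the claim.

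Let $P'$ be the parabolic subgroup of $\nu$. The Schubert divisors of $G/P'$ correspond to the $s_iw_0$ with $n_i>0$, so $f'$ vanishes outside the open cell of $G/P'$. By Lemma \ref{orbit}, applied to $G/P'$ itself, this cell contains a proportion at most $(1+1/q)^{-r}$ of the rational points. Therefore $F$ is nonzero on a proportion at least $\Delta'=(1+1/q)^r\Delta$ of $U(\Fq)$. In other words, $f$ is nonzero on a proportion at least $\Delta'$ of $X_w^\circ(\Fq)$.

The same applies to every translate of $f$ by $P_D(\Fq)$. Averaging over these translates, we see that $f$ is nonzero on a proportion at least $\Delta'$ of the orbit in Lemma \ref{orbit}. The result follows.
\end{proof}

\begin{theorem}
\label{main}
Let $\e=14(M+1)/(q-1)$, and suppose that $M+\e<q+1$, as is the case whenever $M\le q-13$. Then $\e\le14$, and
$$
q^{\delta-r}\prod_{i\in D}(q+1-m_i-\e)\ \le\ d(C_w(\la))\ \le\ q^{\delta-r}\prod_{i\in D}(q+1-m_i).
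$$
Moreover, no nonzero section on $X_w$ vanishes on $X_w(\Fq)$, so the dimension of $C_w(\la)$ is that of the space of sections on $X_w$.
\end{theorem}

\begin{proof}
Put $y=(M+1)/(q-1)$, so that $\e=14y$. If $y>1$, then $M\ge q-1$ and $\e>14$, contrary to the hypothesis. So $y\le1$, and the upper bound is Theorem \ref{upper}. Since $M\ge1$, the hypothesis also gives $q(q-1)>28$, and hence $q\ge7$.

Let $n_i$ and $\nu$ be as in Proposition \ref{transfer}. Then $n_i\le(q-1)y\le q-1$. For $i\in D$ we have
\begin{equation}
\label{positive}
\Big(1+\frac2q\Big)(q-n_i-9y)\ \ge\ q+1-m_i-9y-\frac{2(q+8)}{q}\,y\ \ge\ q+1-m_i-\e\ >\ 0.
\end{equation}
We apply Theorem \ref{flag} to $\nu$. As $-w_0$ is an automorphism of the Dynkin diagram, we may compute the $\kappa_i$ from \eqref{kappa} with $n_i$ in place of $\la_i$.

If $i$ is not special, then $\kappa_i\le(M+1)(q^{-1}+q^{-2}+\cdots)=y$. The recursion therefore gives $\kappa_i\le(n_i+y)/q$ if $i$ is not special, and $\kappa_i\le(n_i+3y)/q$ if $i$ is special. For special $i$ and $q\ge7$, we have $c_i\le14/9$ and $(c_i-1)(q-1)\le10/3$. Hence
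$$
q\,c_i\kappa_i\le
\begin{cases}
n_i+y&\text{if $i$ is not special,}\\
n_i+8y&\text{if $i$ is special and } i\in D,\\
5y&\text{if $i$ is special and } i\notin D.
\end{cases}
$$
In particular, all the $c_i\kappa_i$ are less than $1$, by \eqref{positive}.

We now collect the factors $1-c_i\kappa_i$. A special node outside $D$ has $\kappa_i=0$ unless its component contains a node of $D$. In the latter case we group it with one such node, which is necessarily not special. It follows that the special nodes and the nodes of $D$ together contribute at least $\prod_{i\in D}(1-(n_i+8y)/q)$. Each remaining node has $\kappa_i\le y/q$, and by \eqref{kappa} the sum of these $\kappa_i$ is at most
$$
\sum_{t\in D}n_t(q^{-2}+q^{-3}+\cdots)\le ry/q.
$$
By the concavity of $\log(1-x)$, these nodes contribute at least $(1-y/q)^r$. So Proposition \ref{transfer} applies with
$$
\Delta=\prod_{i\in D}\Big(1-\frac{n_i+9y}{q}\Big).
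$$
Since $(1+1/q)^2\ge1+2/q$, the lower bound follows from \eqref{positive}. It holds for every section that is nonzero on $X_w$, which gives the last assertion.
\end{proof}

An additive version of the theorem needs no hypothesis at all.

\begin{corollary}
\label{additive}
For all $q$, $G$, $\la$ and $w$,
$$
0\ \le\ q^{\delta-r}\prod_{i\in D}\max\{1,\,q+1-m_i\}-d(C_w(\la))\ \le\ 14\,r\,q^{\delta-1}.
$$
If the $m_i$ are fixed and $q\to\infty$, then
$$
d(C_w(\la))=q^{\delta}-\sum_{i\in D}(m_i-1)\,q^{\delta-1}+O(q^{\delta-2}),
$$
with an implied constant that depends only on the nonzero $m_i$.
\end{corollary}

\begin{proof}
If $M\le q-13$, the two bounds in Theorem \ref{main} differ by at most $r\e q^{\delta-1}$. This gives the first assertion in that case, and also the second. If $M\ge q-12$, the bound of Theorem \ref{upper} is itself at most $13q^{\delta-1}$.
\end{proof}

For a fixed weight, the rate of $C_w(\la)$ tends to $0$ and its relative distance tends to $1$ as $q\to\infty$. By letting the weight grow with $q$, one can keep both away from $0$, and Theorem \ref{main} determines the limit.

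\begin{corollary}
\label{rate}
Let $x=\sum x_i\omega_i\ne0$ with $0\le x_i<1$, and let $\la=\sum\lfloor qx_i\rfloor\omega_i$. As $q\to\infty$, the rate and the relative distance of the code of $G/P$ defined by $\la$ tend to
$$
\prod_{\a}\frac{\pair{x}{\a}}{\pair{\rho}{\a}}\qquad\text{and}\qquad\prod_{i\in I}(1-x_i)
$$
respectively, where $\a$ runs over the positive roots with $\pair{x}{\a}\ne0$.
\end{corollary}

\begin{proof}
For $X_w=G/P$, the $m_i$ are a permutation of the $\la_i$, and the length is asymptotic to $q^\delta$. Now use Theorem \ref{main} and Weyl's dimension formula.
\end{proof}

\begin{remark}
\label{sharp}
We have not tried to optimize the constant $14$, but for bounded $M$ the order of $\e$ is correct. Indeed, for $G=SL_3$, $\la=\rho$ and $w=w_0$, formula \eqref{Rodier} gives $d=q^3-q$, while our lower bound is $q(q-\e)^2$. So $\e$ cannot be taken below $1/(2q)$.

Some restriction on $M$ is also necessary. For $\la=(q-1)\rho$ and $w=w_0$, the code is the Steinberg submodule of the space of functions on $G(\Fq)/B(\Fq)$. It contains the signed characteristic function of an apartment, so $d\le|W|$. The upper bound of Theorem \ref{upper} is $2^rq^{\delta-r}$ in this case.
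\end{remark}

\section{Rational Points of Subvarieties}
\label{sec:points}

In this section $X=G/P$ is regarded as a variety over an algebraic closure $K$ of $\Fq$, with Frobenius endomorphism $\Phi$. For a closed subset $Z\subseteq X$ we write $Z(\Fq)=Z\cap X(\Fq)$. The classes $[X_w]$, for $w\in W^P$, form a basis of the Chow group of $X$. Let $\sigma_w$ be the dual basis; it consists of the same Schubert classes in another order. We define a linear function on the Chow group by
$$
\Big\Vert\sum a_w[X_w]\Big\Vert=\sum a_w.
$$

We shall use the following positivity theorem, which holds because the tangent bundle of a flag variety is generated by its sections (cf. \cite[\S 8.2, \S 12.2]{F}).
\begin{enumerate}
\item[$(*)$] The intersection product of two subvarieties $Y_1$, $Y_2$ of a flag variety is represented by a nonnegative cycle on $Y_1\cap Y_2$, in which every component of $Y_1\cap Y_2$ of the expected dimension occurs.
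\end{enumerate}
In particular, the class of a subvariety $Z$ has nonnegative coefficients $a_w$, and $1\le\Vert Z\Vert\le\deg Z$ in any projective embedding.

The idea is to send all the rational points of $Z$ to a single point by a variant of the Lang map $g\mapsto g^{-1}\Phi(g)$, and then to count the sheets of the image through that point. The counting is done by a form of the deformation to the normal cone \cite[Ch. 5]{F}. Let $e=P/P$ be the base point, let $U^-$ be the unipotent radical of the parabolic subgroup opposite to $P$, and let $A=U^-e\cong U^-$. Then $A$ is open in $X$. There is a one-parameter subgroup $\chi$ of $T$ whose action on $A$ extends to a morphism $\Aff^1\times A\to A$, written $(t,x)\mapsto t\cdot x$, with $0\cdot x=e$.

\begin{lemma}
\label{sheets}
Let $Y$ be an irreducible projective variety and $\phi:Y\to X$ a morphism. Then $\phi^{-1}(e)$ has at most $\Vert\phi_*[Y]\Vert$ isolated points.
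\end{lemma}

\begin{proof}
Let $k=\dim Y$. Let $\mathcal Y\subseteq\Aff^1\times Y\times X$ be the closure of the set of points $(t,y,\chi(t)^{-1}\phi(y))$ with $t\ne0$. Its fibres $\mathcal Y_0$ and $\mathcal Y_1$ have pure dimension $k$ and are rationally equivalent in $Y\times X$. The second is the graph of $\phi$. So $\phi_*[Y]$ is the push-forward to $X$ of the nonnegative cycle $[\mathcal Y_0]$.

On the open part of $\mathcal Y$ where the last coordinate $x$ lies in $A$, we have $\phi(y)=t\cdot x$, because this holds for $t\ne0$. Therefore
$$
\mathcal Y_0\cap(Y\times A)\subseteq\phi^{-1}(e)\times A.
$$
Let $y$ be an isolated point of $\phi^{-1}(e)$. Since $\chi$ fixes $e$, the point $(y,e)$ lies on a component $C_y$ of $\mathcal Y_0$. The projection of $C_y$ to $Y$ is an irreducible subset of $\phi^{-1}(e)$ containing $y$, so it is $\{y\}$. Hence the $C_y$ are distinct, and each of them is mapped isomorphically onto a $k$-dimensional subvariety of $X$. Each $C_y$ thus contributes at least $1$ to $\Vert\phi_*[Y]\Vert$, and the other components contribute at least $0$.
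\end{proof}

For $y\in A$, let $g(y)$ be the element of $U^-$ with $g(y)e=y$. Define
$$
\theta:A\times X\to X,\qquad\theta(y,x)=g(y)^{-1}x.
$$
Then $\theta(y,x)=e$ if and only if $x=y$. Let $\Theta\subseteq X^3$ be the closure of the graph of $\theta$, and for $u,v\in W^P$ put
$$
b_{uv}=\big\Vert\pr_{3*}\big([\Theta]\cdot[X_u\times X_v\times X]\big)\big\Vert.
$$
Finally, let $c^w_{uv}$ be the coefficient of $\sigma_w$ in $\sigma_u\sigma_v$.

\begin{theorem}
\label{points}
Let $Z\subseteq X$ be a closed subset of pure dimension $k$, with class $\sum a_w[X_w]$. Then
\begin{equation}
\label{explicit}
|Z(\Fq)|\ \le\ \sum_wa_w\sum_{u,v}b_{uv}\,c^w_{uv}\,q^{\dim X_v}.
\end{equation}
In particular, there is a constant $c$, depending only on the root system of $G$, such that
$$
|Z(\Fq)|\le\Vert Z\Vert\,(q^k+c\,q^{k-1}).
$$
\end{theorem}

\begin{proof}
We may assume that $Z$ is irreducible and has a rational point. Since $X(\Fq)$ is finite, it is contained in $hA$ for some $h\in G(K)$. Let $\theta'(y,x)=\theta(h^{-1}y,h^{-1}x)$ on $hA\times X$. The closure $\Theta'$ of its graph is a translate of $\Theta$, and so it has the same class.

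Let $\Gamma=\{(z,\Phi z):z\in Z\}\subseteq X\times X$. Let $Y\subseteq X^3$ be the closure of the graph of the restriction of $\theta'$ to $\Gamma\cap(hA\times X)$. This graph is open in $Y$, and its points with last coordinate $e$ correspond exactly to the points of $Z(\Fq)$. By Lemma \ref{sheets},
$$
|Z(\Fq)|\le\Vert\pr_{3*}[Y]\Vert.
$$
In the open set $hA\times X\times X$, the intersection $\Theta'\cap(\Gamma\times X)$ coincides with $Y$. Thus $Y$ is a component of this intersection, and it has the expected dimension $k$. By $(*)$, applied to the flag variety $X^3$,
$$
\Vert\pr_{3*}[Y]\Vert\le\big\Vert\pr_{3*}\big([\Theta]\cdot[\Gamma\times X]\big)\big\Vert.
$$
Now $\Phi_*[X_v]=q^{\dim X_v}[X_v]$, and so $\Phi^*\sigma_v=q^{\dim X_v}\sigma_v$. The coefficient of $[X_u\times X_v]$ in $[\Gamma]$ is therefore
$$
\int_Z\sigma_u\,\Phi^*\sigma_v=q^{\dim X_v}\sum_wa_wc^w_{uv}.
$$
This proves \eqref{explicit}.

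A nonzero term of \eqref{explicit} has $\dim X_u+\dim X_v=k$. If $X_u$ is a point, then $v=w$ and $c^w_{uv}=1$. In that case $b_{uv}=1$ too, since $\theta(e,x)=x$. These terms add up to $\Vert Z\Vert q^k$, and the other terms have degree at most $k-1$ in $q$. The $c^w_{uv}$ do not depend on the field. The number $b_{uv}$ is a sum of some of the Schubert coefficients of $\Theta$, so it is at most $\deg\Theta$. Now $X$, $\theta$ and an ample line bundle on $X^3$ can be defined over $\Z$. The closure of the graph of $\theta$ over $\Z$ is flat, and its fibre over $K$ has $\Theta$ as a component of top dimension. So $\deg\Theta$ is at most the corresponding degree in characteristic zero. There are only finitely many $P$ for a given root system, and the last assertion follows.
\end{proof}

Suppose now that $X=G_{\ell,m}$ is the Grassmannian of $\ell$-dimensional subspaces of $K^m$. We index the Schubert varieties by the partitions $\mu$ that fit in an $\ell\times(m-\ell)$ rectangle, so that $\dim X_\mu=|\mu|$. The $c^\mu_{\nu\tau}$ are then the Littlewood--Richardson numbers.

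\begin{theorem}
\label{grass}
If $Z\subseteq G_{\ell,m}$ is a closed subset of pure dimension $k$, with class $\sum a_\mu[X_\mu]$, then
$$
|Z(\Fq)|\le\sum_\mu a_\mu N_\mu(q),\qquad\text{where}\quad
N_\mu(q)=\sum_{\zeta,\nu,\tau}c^{\zeta}_{\nu\tau}\,c^{\mu}_{\nu\tau}\,q^{|\tau|}
$$
and the sum is over partitions in the rectangle. The polynomial $N_\mu$ is monic of degree $k$, and its coefficients are bounded in terms of $k$ alone.
\end{theorem}

\begin{proof}
The last sentence is clear. By \eqref{explicit}, it suffices to show that $b_{\nu\tau}\le\sum_\zeta c^\zeta_{\nu\tau}$.

Fix $\zeta$ and a general flag of subspaces $L_i\subseteq K^m$ of dimensions $m-\ell+i-\zeta_i$, for $1\le i\le\ell$. The variety $\Sigma=\{S:\dim(S\cap L_i)\ge i\text{ for all }i\}$ has class $\sigma_\zeta$. Let $R$ be the closure of $\theta^{-1}(\Sigma)$ in $X\times X$. The map $(y,x)\mapsto(y,\theta(y,x))$ is an automorphism of $A\times X$, so $\theta^{-1}(\Sigma)$ is reduced and irreducible of codimension $|\zeta|$. By Kleiman's theorem on general translates \cite{Kl}, the complement of the graph of $\theta$ in $\Theta$ meets $X\times X\times\Sigma$ in a set of dimension less than $\dim R$. Hence
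\begin{equation}
\label{pullback}
\pr_{12*}\big([\Theta]\cdot\pr_3^*\sigma_\zeta\big)=[R].
\end{equation}

Write $K^m=K^\ell\oplus K^{m-\ell}$, with $e=K^\ell$. A point $S\in A$ is the graph of a linear map $\psi:K^\ell\to K^{m-\ell}$, and $\theta(S,S')=\{(a,b'-\psi a):(a,b')\in S'\}$. Put
$$
\hat L_i=\{((a,b),(a,b')):(a,b'-b)\in L_i\}\subseteq K^m\oplus K^m.
$$
Then $(S\oplus S')\cap\hat L_i\cong\theta(S,S')\cap L_i$ for $S\in A$. Also $\dim\hat L_i=2(m-\ell)+i-\zeta_i$, so the $\hat L_i$ define a Schubert variety $\hat\Sigma$ of class $\sigma_\zeta$ in $G_{2\ell,2m}$. Let $\iota:X\times X\to G_{2\ell,2m}$ be the embedding $(S,S')\mapsto S\oplus S'$. We have shown that $R$ is a component of $\iota^{-1}(\hat\Sigma)$ of the expected dimension. By $(*)$, the class $\iota^*\sigma_\zeta-[R]$ is represented by a nonnegative cycle. On the other hand, the Whitney sum formula gives $\iota^*\sigma_\zeta=\sum c^\zeta_{\nu\tau}\,\sigma_\nu\times\sigma_\tau$.

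It follows that the intersection number of $R$ with $X_\nu\times X_\tau$ is at most $c^\zeta_{\nu\tau}$. By \eqref{pullback}, the sum of these intersection numbers over all $\zeta$ is $b_{\nu\tau}$.
\end{proof}

\begin{remark}
\label{compare}
For $\ell=1$ we have $N_\mu(q)=q^k+\dots+q+1$, and Theorem \ref{grass} is \eqref{Lachaud}. For the section of the Klein quadric $G_{2,4}$ by a hypersurface of degree $a$, it gives $a(q^3+2q^2+2q+1)$, where \eqref{Lachaud} gives $2a(q^3+q^2+q+1)$.

The leading term in Theorem \ref{points} cannot be improved for any class with $k<\dim X$. Indeed, the union of $a_w$ distinct $G(\Fq)$-translates of $X_w$, taken over all $w$, has $\Vert Z\Vert q^k+O(q^{k-1})$ rational points as $q\to\infty$. For a fixed class and large $q$, an upper bound with this leading term also follows from the Lang--Weil estimate. The point of Theorems \ref{points} and \ref{grass} is that they are linear in the class, and so they apply however large the degree of $Z$ is in comparison with $q$.
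\end{remark}

\begin{thebibliography}{99}

\bibitem{BK} M. Brion and S. Kumar, {\em Frobenius Splitting Methods in Geometry and Representation Theory}, Birkh\"auser, 2005.

\bibitem{CJR} M. B. Can, R. Joshua and G. V. Ravindra, Higher Grassmann codes, {\em Finite Fields Appl.} {\bf 76} (2021), 101905.

\bibitem{CG} I. Cardinali and L. Giuzzi, Minimum distance of symplectic Grassmann codes, {\em Linear Algebra Appl.} {\bf 488} (2016), 124--134.

\bibitem{Co} A. Couvreur, An upper bound on the number of rational points of arbitrary projective varieties over finite fields, {\em Proc. Amer. Math. Soc.} {\bf 144} (2016), 3671--3685.

\bibitem{DDJ} M. Datta, T. Dutta and T. Johnsen, Towards the characterization of minimum weight codewords of Schubert codes, arXiv:2603.14247.

\bibitem{DLZ} I. Dinur, S. Liu and R. Y. Zhang, New codes on high dimensional expanders, arXiv:2308.15563.

\bibitem{DKSS} Z. Dvir, S. Kopparty, S. Saraf and M. Sudan, Extensions to the method of multiplicities, with applications to Kakeya sets and mergers, {\em SIAM J. Comput.} {\bf 42} (2013), 2305--2328.

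\bibitem{DJ} J. Dymara and T. Januszkiewicz, Cohomology of buildings and their automorphism groups, {\em Invent. Math.} {\bf 150} (2002), 579--627.

\bibitem{FH} W. Feit and G. Higman, The nonexistence of certain generalized polygons, {\em J. Algebra} {\bf 1} (1964), 114--131.

\bibitem{F} W. Fulton, {\em Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{GL} S. R. Ghorpade and G. Lachaud, Higher weights of Grassmann codes, in: {\em Coding Theory, Cryptography and Related Areas}, Springer, 2000, 122--131.

\bibitem{GL2} S. R. Ghorpade and G. Lachaud, \'Etale cohomology, Lefschetz theorems and number of points of singular varieties over finite fields, {\em Mosc. Math. J.} {\bf 2} (2002), 589--631.

\bibitem{GS} S. R. Ghorpade and P. Singh, Minimum distance and the minimum weight codewords of Schubert codes, {\em Finite Fields Appl.} {\bf 49} (2018), 1--28.

\bibitem{GT} S. R. Ghorpade and M. A. Tsfasman, Schubert varieties, linear codes and enumerative combinatorics, {\em Finite Fields Appl.} {\bf 11} (2005), 684--699.

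\bibitem{Ha} G. M. Hana, Schubert unions and codes from $\ell$-step flag varieties, in: {\em Arithmetic, Geometry, and Coding Theory} (Luminy, 2005), S\'emin. Congr. {\bf 21}, Soc. Math. France.

\bibitem{Hn} S. H. Hansen, Error-correcting codes from higher-dimensional varieties, {\em Finite Fields Appl.} {\bf 7} (2001), 530--552.

\bibitem{J} J. C. Jantzen, {\em Representations of Algebraic Groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem{K} M. Kassabov, Subspace arrangements and property T, {\em Groups Geom. Dyn.} {\bf 5} (2011), 445--477.

\bibitem{KS} M. Khaneja and P. Singh, Minimum Schubert codewords and second-minimum Grassmann codewords, arXiv:2609.04916.

\bibitem{Kl} S. L. Kleiman, The transversality of a general translate, {\em Compositio Math.} {\bf 28} (1974), 287--297.

\bibitem{Li} J. B. Little, Algebraic geometry codes from higher dimensional varieties, arXiv:0802.2349.

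\bibitem{N} D. Yu. Nogin, Codes associated to Grassmannians, in: {\em Arithmetic, Geometry and Coding Theory} (Luminy, 1993), de Gruyter, 1996, 145--154.

\bibitem{R} F. Rodier, Codes from flag varieties over a finite field, {\em J. Pure Appl. Algebra} {\bf 178} (2003), 203--214.

\bibitem{Se} J.-P. Serre, Lettre \`a M. Tsfasman, {\em Ast\'erisque} {\bf 198--200} (1991), 351--353.

\bibitem{SS} M. Sipser and D. A. Spielman, Expander codes, {\em IEEE Trans. Inform. Theory} {\bf 42} (1996), 1710--1722.

\bibitem{So} A. B. S{\o}rensen, Projective Reed--Muller codes, {\em IEEE Trans. Inform. Theory} {\bf 37} (1991), 1567--1576.

\bibitem{St} R. Steinberg, Representations of algebraic groups, {\em Nagoya Math. J.} {\bf 22} (1963), 33--56.

\bibitem{TV} M. A. Tsfasman and S. G. Vl\u{a}du\c{t}, {\em Algebraic-Geometric Codes}, Kluwer, 1991.

\bibitem{X} X. Xiang, On the minimum distance conjecture for Schubert codes, {\em IEEE Trans. Inform. Theory} {\bf 54} (2008), 486--488.

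\end{thebibliography}

\end{document}
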